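# Superconductivity against Coulomb Repulsion in a One-Dimensional Lattice of N-fold Degenerate Jahn-Teller Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of molecules with an $N$-fold degenerate orbital, Jahn-Teller vibrons and a Hubbard repulsion $U$. The case $N=3$ describes C$_{60}$. At weak coupling and generic filling the chain is a singlet superconductor whose order parameter has scaling dimension close to $1/2N$. This gives $1/6$ for C$_{60}$, in place of the value $1/4$ known for $N=2$. The result holds for every ratio of $U$ to the vibronic attraction $g$ if $N\ge4$, and for $U\le50g$ if $N=3$. The one-loop flow is controlled analytically, and $N=4$ is shown to be the smallest degeneracy for which it reaches this state at all $U/g$.

---

Electrons in the superconducting fullerides occupy a three-fold degenerate orbital coupled to five-fold degenerate Jahn-Teller modes. The resulting attraction is weak: the effective exchange is inverted, but it is only about $1/40$ of the Coulomb repulsion$^1$. Dynamical mean field calculations indicate that orbital degeneracy allows the pairing to survive nevertheless$^2$. In one dimension the question can be studied without a mean field approximation.

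The existing theory of Jahn-Teller chains concerns two orbitals. The lattice of Berry phase molecules was introduced in Ref. 3. Shelton and Tsvelik$^4$ found at weak coupling, without repulsion, that its superconducting order parameter has dimension close to $1/4$. They assumed that the third orbital of C$_{60}$ is split off. Fabrizio, Airoldi and Tosatti$^5$ added repulsion and retardation. Lee, Azaria and Boulat$^6$ integrated the two-orbital flow with a Hund coupling numerically.

For more components the closest work is that of Lecheminant, Boulat and Azaria$^7$ on cold atoms with Sp$(2N)$ symmetry. That model has two running couplings and a paired phase with dimension close to $1/2N$, which we shall meet below. A Jahn-Teller chain lacks this symmetry and has five couplings. The three extra ones include the most unstable perturbations of the repulsive Hubbard chain, so its fate does not follow from Ref. 7.

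In this paper we keep the full degeneracy and include the repulsion. We shall prove that the one-loop flow reaches the paired state for all $U/g$ if and only if $N\ge4$. For C$_{60}$ we prove that it does so for $U\le50g$. As in Ref. 4, the passage from the flow to correlation functions uses weak coupling renormalization and bosonization.

The Hamiltonian is

$$
H=\sum_j\Big\{-t(\psi^+_{j+1}\psi_j+\text{h.c.})+\frac U2n_j(n_j-1)
+\sum_m\Big[JQ_{jm}\psi_j^+T^m\psi_j-\frac1{2M}\frac{\partial^2}{\partial Q_{jm}^2}+\frac{\kappa Q_{jm}^2}{2}\Big]\Big\}. \tag{1}
$$

The electrons carry spin and an orbital index $1,\dots,N$. The $T^m$ form a basis of real symmetric traceless matrices, with $\mathrm{Tr}\,T^mT^n=\delta_{mn}$. For $N=2$, $U=0$ this is the model of Ref. 4, and for $N=3$ it is the $t_{1u}\otimes H_g$ problem. We assume that the number of electrons per molecule is neither $N$ nor an even integer. This includes the filling of RbC$_{60}$ but excludes that of A$_3$C$_{60}$.

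Below the cut-off $\Lambda=\min(t,\sqrt{\kappa/M})$ the vibrons can be integrated out. Two electrons on one molecule then interact through

$$
V=U-2g\sum_mT^m\otimes T^m=U+\frac{2g}N-g(P+E),\qquad g=\frac{J^2}{2\kappa}. \tag{2}
$$

Here $P$ exchanges the two orbital indices and $E=\sum_{a,b}|aa\rangle\langle bb|$. An ordinary Hund exchange has the same structure and only reduces $g$. For $U>(N+1-2/N)g$ the interaction is repulsive in every channel.

We split $\psi$ into right and left movers $R,L$ with velocity $v$, and measure $U$ and $g$ in units of $2\pi v$. The interaction that renormalizes is

$$
2\pi v\,\Gamma_{\mu\nu,\mu'\nu'}R^+_\mu L^+_\nu L_{\nu'}R_{\mu'},\qquad \Gamma(0)=V(1-PP_s), \tag{3}
$$

where $P_s$ exchanges the spins. The Cooper and Peierls diagrams give the standard equation$^8$

$$
\dot\Gamma=-\Gamma^2+\big[(\Gamma^T)^2\big]^T . \tag{4}
$$

The dot denotes the derivative with respect to $l=\ln(\Lambda/\omega)$, and $T$ transposes the indices of $L$.

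By symmetry $\Gamma=X+Ye$, where

$$
e=1-P_s,\qquad X=u+bP+kE,\qquad Y=-\alpha+\gamma P-qE .
$$

The algebra is $P^2=1$, $PE=E$, $E^2=NE$, $e^2=2e$. Transposition interchanges $P$ with $E$ and, after a spin rotation of $L$, $e$ with $1-e$. Hence

$$
\dot X=X\circ X+Y\circ Y-X^2,\qquad \dot Y=2(X\circ Y-XY-Y^2),
$$

where $\circ$ is the product with the roles of $P$ and $E$ interchanged. The coupling $u$ drops out of the right hand sides. In terms of $p=2q-k$, $c=\gamma-b$ and $h=\gamma+b$ we get

$$
\begin{aligned}
\dot p&=Np^2-p(c+3h)+3\alpha(p+k),\\
\dot k&=-Nk^2+k(c-h)+\alpha(p+k),\\
\dot c&=-Nc^2+c(p+3k)+3\alpha(c+h),\\
\dot h&=Nh^2-h(p-k)+\alpha(c+h),\\
\dot\alpha&=2\alpha^2+h(c+h)+k(p+k),
\end{aligned}\tag{5}
$$

with initial values

$$
p=2g,\qquad k=0,\qquad \alpha=-h=g,\qquad c=2U+(1+4/N)g. \tag{6}
$$

The amplitudes $p,k$ belong to singlet and triplet pairing, and $c,h$ to charge and spin density waves. On the invariant plane $k=h=\alpha=0$, Eqs. (5) reduce to the two equations of Ref. 7.

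We call the positive $p$ axis the pairing ray and the positive $c$ axis the Hubbard ray. For $g>0$ and $U\ge0$ we shall prove the following.

**(i)** If $N\ge4$, or if $N=3$ and $U\le50g$, then $p$ diverges at a finite $l_*$ and the flow converges to the pairing ray.

**(ii)** For $N\ge4$ the ratio of $l_*$ to $g^{-1}(1+U/g)^{1/(N-1)}$ lies between two positive constants that depend only on $N$.

**(iii)** For $N=2$ and $N=3$ the flow does not converge to the pairing ray when $U/g$ is sufficiently large.

We first show that for every $N\ge2$ and $l>0$

$$
p,\ \alpha,\ k,\ \alpha+h,\ c,\ c+h\ >0. \tag{7}
$$

As long as these quantities are non-negative, $\dot p\ge-p(c+3h)$ and $\dot\alpha\ge-\alpha(c+h)$. Thus $p$ and $\alpha$ cannot vanish. On the remaining boundaries

$$
\begin{aligned}
k=0:&\quad \dot k=\alpha p,\\
\alpha+h=0:&\quad \dot\alpha+\dot h=(N+2)\alpha^2-\alpha k+k^2+p(\alpha+k),\\
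c=0:&\quad \dot c=3\alpha h,\\
c+h=0:&\quad \dot c+\dot h=2c(p+k).
\end{aligned}
$$

The first two derivatives are positive. The last two are positive unless $c=h=0$, which is an invariant subspace and cannot be reached at finite $l$. This proves (7).

To prove (i) we introduce the ratios $(z,r,\xi,a)=(c,k,h,\alpha)/p$. Primes will denote derivatives with respect to $s$, where $ds=p\,dl$. Then

$$
\begin{aligned}
z'&=-(N-1)z(z+1)+3z(r+\xi)+3a(\xi-rz),\\
r'&=-Nr(1+r)+2r(z+\xi)+a(1+r)(1-3r),\\
\xi'&=(N+3)\xi^2-(N+1-r)\xi+z\xi+a[z-(2+3r)\xi],\\
a'&=z(\xi+a)+\xi^2+3a\xi+r(1+r)-Na-a^2(1+3r),\\
(\ln p)'&=N-z-3\xi+3a(1+r).
\end{aligned}\tag{8}
$$

Initially $a=-\xi=1/2$, $r=0$ and $z=z_0=U/g+1/2+2/N$. By (7), $z,r,a\ge0$ and $\xi\ge-a$. We follow the flow in two stages, $z\ge9/8$ and $z\le9/8$.

During the first stage we claim that

$$
a\le\tfrac12,\qquad \xi\le\phi(z)-\tfrac12,\qquad r\le\tfrac12\phi(z), \tag{9}
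$$

where

$$
\phi=\frac5{2(z+3)}\quad(N\ge4),\qquad\qquad \phi=\frac{52-z}{15(z+4)}\quad(N=3).
$$

These bounds hold initially, because $z_0<52$ when $N=3$ and $U\le50g$. In both cases $\phi$ decreases with $z$, and $\phi<2/3$ for $z\ge9/8$. Thus (9) implies $\xi\le1/6$, $r\le1/3$ and

$$
-z'\ge D\equiv(N-1)z(z+1)+\tfrac32z(1-3\phi)-\tfrac14\ \ge\ 2z^2+\tfrac12z-\tfrac14>0. \tag{10}
$$

We now check each boundary of (9). On $a=1/2$, with $\eta=\xi+1/2\in[0,\phi]$, we have

$$
a'=\eta\big(z+\eta+\tfrac12\big)+\tfrac14r+r^2-\tfrac14(2N+3). \tag{11}
$$

On the other two boundaries $\xi'$ and $r'$ are non-decreasing in $a$, so we may put $a=1/2$. On $\xi=\phi-1/2$ the terms containing $r$ then add up to $-r\xi/2\le1/64$. On $r=\phi/2$ we use $\xi\le\phi-1/2$. The flow therefore points strictly into the region (9) provided that

$$
\phi\big(z+\tfrac58+\tfrac54\phi\big)<\tfrac14(2N+3), \tag{12a}
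$$

$$
(z-2N-5)\phi+(N+3)\phi^2+\tfrac14(3N+7)+\tfrac1{64}<D\,|d\phi/dz|, \tag{12b}
$$

$$
1+(2z-N-2)\phi-\tfrac14(2N-5)\phi^2<D\,|d\phi/dz|. \tag{12c}
$$

For $N\ge4$ the left side of (12a) is less than $\phi(z+3)=5/2<11/4$. In (12b) and (12c) we replace $D$ by its lower bound $(N-1)z(z+1)-3z/2-1/4$. For $N=4$ the right sides minus the left sides, multiplied by $(z+3)^2$, then equal

$$
\tfrac1{64}(15z^2+10z+655),\qquad \tfrac1{16}(24z^2-36z+641).
$$

Both are positive. Raising $N$ by one adds $(7z^2+12z+8)/4$ to the first and a positive amount to the second.

For $N=3$ we keep the full $D$ and multiply the three differences by $225(z+4)^2$, $225(z+4)^3$ and $225(z+4)^3$, respectively. In (12b) we round the constant $225(4+1/64)$ up to $904$. The results are

$$
\begin{gathered}
15z(z-7)^2+\big[\tfrac{35}8z^2-125z+2770\big],\\
5z^2\big[3z^2-11z+12\big]+\big[864z^2-5154z+13688\big],\\
30(z^2+z-34)^2+\tfrac14z^3+\big[497z^2-4702z+15184\big].
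\end{gathered}
$$

Each quadratic in square brackets has a negative discriminant. This proves (12), and hence (9).

By (9) and (10) the trajectory enters the box

$$
z\le\tfrac98,\qquad a\le\tfrac12,\qquad \xi\le\tfrac14,\qquad r\le\tfrac13 . \tag{13}
$$

If $z_0\le9/8$ it starts there. For $N\ge3$ it cannot leave the box:

- Throughout the box $z'\le-2z^2-z/4+3/8$, which is negative for $z>3/8$.
- On $a=1/2$, Eq. (11) gives $a'\le57/32+7/36-9/4<0$.
- On $r=1/3$ we have $r'\le-4/3+11/12<0$.
- On $\xi=1/4$ the derivative $\xi'$ is linear in $a$. It is at most $-25/96$ for $a=0$ and at most $-1/32$ for $a=1/2$.

The first of these bounds also shows that eventually $z\le2/5$. Consider then $\mu=\max(a,r,\xi)$, which also bounds $|\xi|$. According to which variable is largest, Eqs. (8) give

$$
\frac{a'}a\le\frac45+\frac34+\frac43-3,\qquad
\frac{r'}r\le\frac{13}{10}+1-3,\qquad
\frac{\xi'}\xi\le\frac32+\frac45-\frac{11}3 .
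$$

All three are below $-1/10$. Hence $\mu\to0$ as $s\to\infty$, and the equation for $z$ then gives $z\to0$. Finally, inside the box

$$
N-\tfrac{15}8\le\dot p/p^2\le N+\tfrac72, \tag{14}
$$

so $p$ diverges at finite $l_*$, which corresponds to $s=\infty$. This proves (i).

For (ii), the terms linear in $z$ cancel in $[\ln(p^{N-1}/z)]'$, so this derivative is bounded during the first stage. That stage lasts at most $\int_{9/8}^\infty dz/D<\infty$ in $s$, uniformly in $z_0$. Therefore

$$
p\asymp g\,(z/z_0)^{1/(N-1)}
$$

throughout it, where $\asymp$ means equality up to factors bounded above and below in terms of $N$. Its length in $l$ is at most $\int dz/(Dp)$, which is $O(z_0^{1/(N-1)}/g)$. By (14), the length of the second stage is $\asymp1/p$ evaluated on entering the box, that is $\asymp z_0^{1/(N-1)}/g$. Since $z_0\asymp1+U/g$, statement (ii) follows.

To see why small $N$ behaves differently, we expand about the Hubbard ray, in the spirit of Itoi and Kato$^9$. Put $\chi=(p,\alpha-h)/c$, $\zeta=(k,\alpha+h)/c$ and $d\theta=c\,dl$. Then

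$$
\frac{d\chi}{d\theta}=(N-1)\chi+\dots,\qquad
\frac{d\zeta}{d\theta}=(N+1)\zeta+B(\chi)+\dots, \tag{15}
$$

where $B$ collects the quadratic terms that do not contain $\zeta$. The trajectory starts at $\zeta=0$, $\chi_0=2\epsilon(1,1)$, with $\epsilon=g/c(0)$. At this point $B(\chi_0)=\epsilon^2(2,N+4)$. Thus the Jahn-Teller term excites the slow modes $\chi$ at first order and the fast modes $\zeta$ at second order. The slow modes win only if $2(N-1)>N+1$, that is if $N>3$.

Both exponents in (15) are positive. By the Poincaré-Dulac theorem$^{10}$, an analytic change of variables tangent to the identity removes all non-resonant terms. For $N=3$ only $B$ survives. For $N=2$ it is removed by $\zeta\to\zeta+B(\chi)$, and only terms cubic in $\chi$ survive. In the new variables $\chi=e^{(N-1)\theta}[\chi_0+O(\epsilon^2)]$ and

$$
\zeta=e^{4\theta}\big[\theta B(\chi_0)+O(\epsilon^2+\theta\epsilon^3)\big]\quad(N=3),\qquad
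\zeta=e^{3\theta}\big[B(\chi_0)+O((1+\theta)\epsilon^3)\big]\quad(N=2).
$$

In both cases, at the moment when $|\zeta|$ reaches a fixed small value, $\chi$ tends to zero with $\epsilon$. The flow therefore approaches a limiting trajectory, which leaves the Hubbard ray with

$$
h>0,\qquad \alpha/h\to1,\qquad k/h\to4/(N+4),\qquad p/h\to0. \tag{16}
$$

It remains to show that this trajectory enters an open invariant region that stays away from the pairing ray. The trajectories with small $\epsilon$ then enter it too.

For $N=2$ define $F_1=c+h-p-k$ and $F_2=2h+k-p$. Equations (5) give

$$
\dot F_1=2(p+k)F_2\ \ \text{at }F_1=0,\qquad \dot F_2=(2\alpha+p+k)F_1\ \ \text{at }F_2=0 .
$$

The subspace $F_1=F_2=0$ is invariant, so by (7) the region $F_1,F_2>0$ is invariant as well. It contains the beginning of the trajectory (16), whereas $F_1<0$ on the pairing ray.

For $N=3$ let hats denote ratios to $h>0$, and consider the region

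$$
\hat\alpha<1,\qquad \hat p+\hat k<\tfrac34,\qquad (1-\hat\alpha)\hat c<1 . \tag{17}
$$

On the limiting trajectory $\dot\alpha-\dot h\simeq-c(\alpha-h)-\frac{61}{49}h^2$ and $(h/c)^2\propto e^{8\theta}$. Hence $(1-\hat\alpha)\hat c\to61/294$ at its beginning, which therefore lies in (17). In this region $\dot h>0$. With the time $d\sigma=h\,dl$ we have

$$
\begin{aligned}
d\hat\alpha/d\sigma&=(1-\hat\alpha^2)\hat c+1+\hat\alpha^2-3\hat\alpha+\hat k(\hat p+\hat k)+\hat\alpha(\hat p-\hat k),\\
d(\hat p+\hat k)/d\sigma&=4(\hat p^2-\hat k^2)-\hat p\,[(1+\hat\alpha)\hat c+6-3\hat\alpha]+\hat k\,[(1-\hat\alpha)\hat c-4+3\hat\alpha],\\
d\ln\hat c/d\sigma&=-(3+\hat\alpha)\hat c+2(\hat p+\hat k)+2\hat\alpha-3+3\hat\alpha/\hat c .
\end{aligned}
$$

On $\hat\alpha=1$ the first derivative is at most $\hat p-1<0$. On $\hat p+\hat k=3/4$ the second is at most $-3\hat k<0$. On $(1-\hat\alpha)\hat c=1$ we have $\hat c\ge1$, so the first is at least $1/4$ and the third at most $-1/2$; thus $(1-\hat\alpha)\hat c$ decreases. The region (17) is therefore invariant. Since $p<h$ in it, statement (iii) is proved.

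We now turn to the state described by (i). At fixed $U/g$, reducing the overall coupling only rescales $l$ in (5). For weak enough coupling the flow therefore comes as close as we wish to the pairing ray while all couplings are still small. Higher loops, velocity anisotropy and retardation are small corrections on this part of the trajectory. How weak the coupling must be depends on $U/g$.

Linearizing (8) at the ray shows that the ratios decay at least as fast as $p^{-(N-1)/N}$. They remain small when $p$ becomes of order one. This is a dynamical enlargement of symmetry of the kind known in ladders$^{11}$.

On the ray the interaction is $2\pi v\,u\,\rho_R\rho_L-\pi v\,p\,\Delta^+\Delta$, where $\rho_{R,L}$ are the chiral densities and

$$
\Delta=\sum_{a=1}^N(R_{a\uparrow}L_{a\downarrow}-R_{a\downarrow}L_{a\uparrow})
$$

is the smooth part of the on-site singlet pair. As in Ref. 7, the substitution $\tilde L_{a\sigma}=\epsilon_{\sigma\sigma'}L^+_{a\sigma'}$ turns this into the SU$(2N)$ chiral Gross-Neveu model, with $\Delta$ as its mass operator.

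We use the following known properties of that model$^{7,12}$. It separates into a free charge boson and a fully gapped SU$(2N)$ sector with masses $m\sin(\pi j/2N)$, $j=1,\dots,2N-1$. The mass operator factorizes as

$$
\Delta\sim e^{i\sqrt{2\pi/N}\,\Theta}\,\mathrm{Tr}\,G ,
$$

where $\Theta$ is the dual charge field and $G$ is the SU$(2N)_1$ matrix field, and $\langle\mathrm{Tr}\,G\rangle\ne0$. Because of the gap, the small residual couplings do not change these conclusions. Since $\ln(\Lambda/m)\simeq l_*$, statement (ii) gives for $N\ge4$

$$
\ln\frac\Lambda m\asymp\frac1g\Big(1+\frac Ug\Big)^{1/(N-1)} . \tag{18}
$$

The repulsion enters the exponent only through a fractional power. For a non-degenerate orbital, in contrast, the weak coupling gap closes as soon as $U$ exceeds the vibronic attraction.

The Luttinger parameter $K$ of the charge field is fixed by $\mathrm{Tr}\,\Gamma$, which is invariant under (4). To first order $K=1-\mathrm{Tr}\,\Gamma/2N$. From (2) and (3),

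$$
\mathrm{Tr}\,\Gamma=2N(2N-1)U+2(N-1)(N+2)g .
$$

At distances larger than $v/m$ we therefore obtain

$$
\langle\Delta(x,\tau)\Delta^+(0,0)\rangle\propto(x^2+v_c^2\tau^2)^{-d},\qquad
d=\frac1{2NK}\simeq\frac1{2N}\Big[1+(2N-1)U+\frac{(N-1)(N+2)}N\,g\Big], \tag{19}
$$

where $v_c$ is the charge velocity.

The first oscillating harmonic of the density that decays as a power has wave vector $2Nk_F$ and dimension $NK/2$. For $N\ge3$ this exceeds 1, so the corresponding susceptibility is finite and no density wave competes with the pairing. At the fillings we allow, an umklapp term is at least the second power of this operator. Its dimension is at least $2NK>2$, so it is irrelevant.

For chains joined by a weak Josephson coupling $t_J$, the scaling estimate used in Ref. 4 now gives

$$
T_c\sim m\,(t_J/m)^{1/(2-2d)}\simeq m\,(t_J/m)^{N/(2N-1)} . \tag{20}
$$

Restoring the third orbital of C$_{60}$ thus lowers the dimension of the order parameter from $1/4$ to $1/6$, and the exponent in $T_c$ from $2/3$ to $3/5$. The range $U\le50g$ includes the ratio estimated for the fullerides, although those materials are not weakly coupled. The number 50 is only a sufficient bound. We have not determined the actual threshold for $N=3$, or the state that lies beyond it.
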